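\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary proof of the critical decay rate\\
for a superlinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the global in time solvability of
\begin{equation}\tag{P}
  \partial_t u=\Delta u+f(u)\quad\mbox{in }\R^N\times(0,\infty),
  \qquad u(\cdot,0)=u_0\ge0,
\end{equation}
where $F(u):=\int_u^\infty ds/f(s)$ is finite.
Fujishima and Ioku showed that $F^{-1}(|x|^2/\gamma)$ is the critical decay
rate of $u_0$, and that small solutions with this decay lie between two quasi
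self-similar solutions. We give a short proof of their results which needs
no information on power or exponential nonlinearities.
Blow-up and the lower bound follow from one subsolution $\underline u$ for
which $F(\underline u)$ is a quadratic polynomial.
Global existence and the quasi self-similar solutions follow from one
elementary lemma on an ordinary differential equation.
The proof uses neither the convexity of $f$ nor the condition $f'F\ge1$,
and it gives the blow-up constant $2N$, independent of $f$.
\end{abstract}

\noindent
{\bf Keywords}: nonlinear heat equation, critical decay,
quasi self-similar solutions, blow-up

\smallskip\noindent
{\bf 2020 MSC}: Primary 35K58; Secondary 35B44, 35B51, 35C06

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:P}
  \begin{cases}
    \partial_t u=\Delta u+f(u), & x\in\R^N,\ t>0,\\[3pt]
    u(x,0)=u_0(x)\ge0, & x\in\R^N,
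  \end{cases}
\end{equation}
with $N\ge1$ and $u_0\in L^\infty(\R^N)$.
Our standing assumptions are $f\in C^1([0,\infty))$, $f(0)=0$, and
\begin{equation}\label{eq:f}
  f(u)>0,\qquad f'(u)\ge0,\qquad
  F(u):=\int_u^\infty\frac{ds}{f(s)}<\infty
  \qquad\mbox{for } u>0.
\end{equation}
Because $f(u)\le Cu$ on $[0,1]$, we have $F(+0)=\infty$, and we set
$F(0):=\infty$. Thus $F$ is a decreasing $C^2$ diffeomorphism of
$(0,\infty)$ onto itself. The question is how fast $u_0$ has to decay for
\eqref{eq:P} to have a global solution.

For $f(u)=u^p$ this question goes back to Fujita~\cite{Fujita}, who found
positive global solutions when $p>1+2/N$.
Lee--Ni~\cite{LN} identified $|x|^{-2/(p-1)}$ as the critical decay, and
Naito~\cite{N2} described the threshold coefficient by means of forward
self-similar solutions. Fujishima~\cite{F2} treated $f(u)=e^u$.
We refer to \cite{QS} for further references.

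A general $f$ admits no scaling invariance. As a substitute,
Fujishima~\cite{F} introduced the quasi-scaling
$F^{-1}[\lambda^{-2}F(u(\lambda x,\lambda^2t))]$, which Fujishima and Ioku
applied to the solvability of \eqref{eq:P} in \cite{FI1,FI2}.
In their theory Fujita's condition $p>1+2/N$ takes the form
\begin{equation}\label{eq:q}
  q:=\lim_{s\to+0}f'(s)F(s)\ \mbox{ exists}
  \qquad\mbox{and}\qquad q<1+\frac N2 .
\end{equation}
In \cite{FI} they determined the critical decay under \eqref{eq:q} and
related it to \emph{quasi forward self-similar solutions}, that is,
solutions in $\R^N$ of
\begin{equation}\label{eq:W}
  \Delta W+\frac y2\cdot\nabla W+f(W)F(W)+f(W)
  +\frac{|\nabla W|^2}{f(W)F(W)}\Bigl[q-f'(W)F(W)\Bigr]=0 .
\end{equation}
Their proof transfers self-similar solutions of the two model equations to
\eqref{eq:P}. It relies on the analysis of those solutions by
Haraux--Weissler~\cite{HW} and Naito~\cite{N} for $u^p$, and by
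Fujishima~\cite{F2} for $e^u$. Nonexistence is obtained from results of
\cite{FI2}, Jensen's inequality and heat kernel estimates.
Both the lower bound and nonexistence require a distinction between $q>1$
and $q=1$.

The aim of this paper is a direct proof of the main results
\cite[Theorems~1.1--1.3]{FI}. The only result we quote is the local
existence theorem for bounded data.
We begin with global existence.

\begin{Theorem}\label{T1}
Assume \eqref{eq:f} and \eqref{eq:q}. There is $\gamma_*>0$ such that, for
every $\gamma\in(0,\gamma_*)$, problem~\eqref{eq:P} with
\[
  u_0(x)=F^{-1}\bigl[\gamma^{-1}(|x|^2+1)\bigr]
\]
has a bounded global in time solution $u$.
\end{Theorem}

The second theorem describes this solution.

\begin{Theorem}\label{T2}
In the setting of Theorem~{\rm\ref{T1}}, for every $\gamma\in(0,\gamma_*)$
there are positive radial solutions $W_*,W^*\in C^2(\R^N)$ of \eqref{eq:W}
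such that
\begin{equation}\label{eq:bounds}
  \frac{|y|^2}{F(W_*(y))}\le\frac{|x|^2}{F(u(x,t))}
  \le\frac{|y|^2}{F(W^*(y))},
  \qquad y=\frac{x}{\sqrt{t+1}},
\end{equation}
for all $x\in\R^N$ and $t\ge0$.
\end{Theorem}

The third theorem shows that the decay in Theorem~\ref{T1} is critical.

\begin{Theorem}\label{T3}
Assume \eqref{eq:f}. If a nonnegative function $u_0\in L^\infty(\R^N)$
satisfies
\begin{equation}\label{eq:slow}
  \liminf_{|x|\to\infty}\frac{|x|^2}{F(u_0(x))}>2N,
\end{equation}
then problem~\eqref{eq:P} has no global in time solution.
\end{Theorem}

\begin{Remark}
These statements contain \cite[Theorems~1.1--1.3]{FI}.
There $f''>0$ is assumed throughout, and the last two theorems also require
$f'F\ge1$ near $0$ when $q=1$.
In \cite{FI} the functions $W_*$ and $W^*$ solve \eqref{eq:W} with $q$
replaced by some $q_*$ and $q^*$ satisfying
$1\le q_*\le q\le q^*<1+N/2$. Here $q_*=q^*=q$, and $q\ge1$ by
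Lemma~\ref{L:q}.
Finally, the unspecified blow-up constant $\Gamma_*$ of \cite{FI} can be any
number larger than $2N$, even if the limit $q$ does not exist.
\end{Remark}

We work with the unknown $F(u)$ itself, in which the critical decay is
quadratic growth for every $f$. The proof then has two ingredients.
First, the function
\begin{equation}\label{eq:sub}
  \underline u_{\gamma,b}(x,t)
  :=F^{-1}\left[\frac{|x|^2+(2N-\gamma)t+b}{\gamma}\right],
  \qquad \gamma,b>0,
\end{equation}
is a subsolution, merely because $f'\ge0$. It gives the lower bound when
$\gamma\le2N$, and it blows up when $\gamma>2N$.
Second, \eqref{eq:W} becomes an equation that does not contain $f$. We show
that its large radial solutions grow quadratically, by comparing their
logarithmic derivatives with that of $|y|^2+2N$.

The change of unknown is taken from \cite{F,FI1}. The idea of making a
supersolution from a profile with parameter slightly larger than $q$ is
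taken from \cite{FI}. The related unknown $(T-t)/F(u)$ is used in
\cite{FII} to study type~I blow-up for power-like and exponential-like $f$
simultaneously. Proving blow-up with an explicit backward self-similar
subsolution is a method of Souplet--Weissler~\cite{SW}, and invariant regions
for logarithmic derivatives are a classical tool for self-similar profiles
(see \cite{BPT,PTW}). Our contribution is the use of \eqref{eq:sub} and the
direct proof of Proposition~\ref{P:profile}, which together replace all the
results on model equations.

\medskip

Section~\ref{S2} contains the change of unknown and the construction of the
profiles. Theorems~\ref{T1} and \ref{T2} are proved in Section~\ref{S3}, and
Theorem~\ref{T3} in Section~\ref{S4}. Section~\ref{S5} gives two examples.

\section{Preliminaries}\label{S2}

We start with three known facts. The first is \cite[Lemma~2.1]{FI}.

\begin{Lemma}\label{L:q}
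If the limit $q$ in \eqref{eq:q} exists, then $q\ge1$.
\end{Lemma}

\begin{proof}
If $q<1$, then $(fF)'=f'F-1<0$ near $0$. Hence $|(\log F)'|=1/(fF)$ is
bounded near $0$, which contradicts $F(+0)=\infty$.
\end{proof}

A \emph{solution} of \eqref{eq:P} on $(0,T)$ is a nonnegative function
$u\in C^{2,1}(\R^N\times(0,T))$ which satisfies the equation and converges to
$u_0$ in $L^1_{\rm loc}(\R^N)$ as $t\to+0$.
A nonnegative $C^{2,1}$ function $v$ is a \emph{subsolution}
(\emph{supersolution}) if $\partial_tv-\Delta v-f(v)\le0$ ($\ge0$).

The second fact is the standard local existence theorem (see \cite{QS}):
for every nonnegative $u_0\in L^\infty(\R^N)$ there are
$T_{\max}\in(0,\infty]$ and a solution on $(0,T_{\max})$ which is bounded on
$\R^N\times(0,T)$ for each $T<T_{\max}$, and which is unbounded if
$T_{\max}<\infty$.
The third is the comparison principle, which also shows that this solution is
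unique in its class.

\begin{Lemma}\label{L:comp}
Let $\Omega$ be $\R^N$ or $\{|x|>R\}$, and let $0\le t_0<t_1$.
Let $v,w\in C^{2,1}(\overline\Omega\times(t_0,t_1))$, where $v$ is a bounded
subsolution and $w$ is a supersolution. Suppose that $v\le w$ on
$\partial\Omega\times(t_0,t_1)$ and that $(v-w)_+\to0$ in
$L^1_{\rm loc}(\overline\Omega)$ as $t\to t_0$.
Then $v\le w$ in $\Omega\times(t_0,t_1)$.
\end{Lemma}

\begin{proof}
Let $M$ be the maximum of $f'$ on $[0,\sup v]$. For $\delta>0$ put
$z:=e^{-Mt}(v-w)-\delta(|x|^2+2Nt)$. Then $\partial_tz\le\Delta z$ wherever
$z>0$. The function $z_+$ is bounded, and it vanishes on $\partial\Omega$ and
outside a fixed ball. Multiplying by $z_+$ and integrating by parts, we see
that $\int_\Omega z_+^2\,dx$ is nonincreasing. It tends to $0$ as
$t\to t_0$, so $z\le0$. Now let $\delta\to0$.
\end{proof}

We turn to the change of unknown. The profile equation will take the form
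\begin{equation}\label{eq:H}
  \Delta H+\frac y2\cdot\nabla H-H-\mu\frac{|\nabla H|^2}{H}=1
  \qquad\mbox{in }\R^N .
\end{equation}

\begin{Lemma}\label{L:change}
{\rm(i)} The function $\underline u_{\gamma,b}$ is a subsolution wherever the
bracket in \eqref{eq:sub} is positive.

\noindent
{\rm(ii)} Let $H\in C^2(\R^N)$ be a positive solution of \eqref{eq:H}. Then
\begin{equation}\label{eq:super}
  \overline u(x,t):=F^{-1}\bigl[(t+1)H(y)\bigr],
  \qquad y=\frac{x}{\sqrt{t+1}},
\end{equation}
is a supersolution wherever $f'(\overline u)F(\overline u)\le\mu$.
If $\mu=q$, then $W:=F^{-1}(H)$ solves \eqref{eq:W}.
\end{Lemma}

\begin{proof}
Since $(F^{-1})'=-f\circ F^{-1}$, the chain rule shows that $v=F^{-1}(V)$
satisfies
\begin{equation}\label{eq:identity}
  \partial_tv-\Delta v-f(v)
  =f(v)\Bigl[\Delta V-\partial_tV-1-f'(v)|\nabla V|^2\Bigr]
\end{equation}
for any positive $V\in C^{2,1}$. The polynomial in \eqref{eq:sub} satisfies
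$\Delta V-\partial_tV=1$, and $f'\ge0$. This proves (i).
For $V=(t+1)H(y)$ we have $\Delta V=\Delta H$,
$\partial_tV=H-\frac y2\cdot\nabla H$ and
$|\nabla V|^2=V|\nabla H|^2/H$. Hence \eqref{eq:H} and \eqref{eq:identity}
give
\[
  \partial_t\overline u-\Delta\overline u-f(\overline u)
  =f(\overline u)\frac{|\nabla H|^2}{H}
   \Bigl[\mu-f'(\overline u)F(\overline u)\Bigr],
\]
and the first assertion of (ii) follows. For $\mu=q$ and $t=0$ this identity
is \eqref{eq:W}, because then $\overline u=W$, $\nabla W=-f(W)\nabla H$ and
$\partial_t\overline u=-f(W)F(W)-\frac y2\cdot\nabla W$.
\end{proof}

It remains to solve \eqref{eq:H}.

\begin{Proposition}\label{P:profile}
Let $1\le\mu<1+N/2$. There are $\eps_0\in(0,2N)$ and $K\ge1$, depending only
on $N$ and $\mu$, such that for every $\eps\in(0,\eps_0]$
equation~\eqref{eq:H} has a radial solution $H_{\mu,\eps}\in C^2(\R^N)$ with
\begin{equation}\label{eq:quadratic}
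  \frac{|y|^2+2N}{\eps}\le H_{\mu,\eps}(y)\le K\,\frac{|y|^2+1}{\eps}
  \qquad\mbox{in }\R^N .
\end{equation}
\end{Proposition}

\begin{proof}
Since $\mu<1+N/2$, we can fix $\theta\in(0,1)$ with
$\mu\le\theta+N\theta^2/2$. Put $\eps_0:=2N(1-\theta)$ and
$L:=4\mu/(1-\theta)$. We look for $H(y)=h(s)$, $s=|y|^2$, where
\begin{equation}\label{eq:h}
  4sh''+(s+2N)h'-h-4\mu s\frac{(h')^2}{h}=1,
  \qquad h(0)=\frac{2N}{\eps},\quad h'(0)=\frac{1+h(0)}{2N}.
\end{equation}
As usual, a local solution is obtained by applying the contraction principle
to
\[
  h'(s)=\frac14\int_0^1\tau^{\frac N2-1}G(\tau s)\,d\tau,
  \qquad G:=1+h-sh'+4\mu s\frac{(h')^2}{h},
\]
with unknown $h'\in C([0,\delta])$ and small $\delta$. It satisfies
$sh''\to0$ as $s\to+0$, so $H$ is $C^2$ near the origin.

As long as $h$ and $h'$ are positive, set
\[
  \rho:=\frac h{h'},\qquad \eta:=s+2N-\rho .
\]
Then $\eta'=hh''/(h')^2$. Multiplying \eqref{eq:h} by $h/(h')^2$, we obtain
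\begin{equation}\label{eq:eta}
  \eta'=\mu-\frac{\rho}{4s}\Bigl(\eta-\frac\rho h\Bigr),
\end{equation}
while the definition of $\eta$ gives
\begin{equation}\label{eq:log}
  \log\frac{\eps h(s)}{s+2N}
  =\int_0^s\frac{\eta(\sigma)}{\rho(\sigma)(\sigma+2N)}\,d\sigma .
\end{equation}
We claim that the solution is global and that
\begin{equation}\label{eq:trap}
  0<\eta(s)<\eps+\min\{\theta s,L\}.
\end{equation}
This holds at $s=0$, where $\eta=2N\eps/(2N+\eps)$. Let $[0,S)$ be the largest
interval on which $h$ exists, $h$ and $h'$ are positive, and \eqref{eq:trap}
holds. On this interval \eqref{eq:log}, \eqref{eq:trap} and $\eps\le\eps_0$
imply
\begin{equation}\label{eq:rho}
  h\ge\frac{s+2N}{\eps},\qquad
  2N\theta+(1-\theta)s\le\rho\le s+2N,\qquad
  0<\frac\rho h\le\eps .
\end{equation}
Suppose that $S<\infty$. Since $h'/h=1/\rho$ lies between two positive
constants on $[0,S)$, both $h$ and $h'$ stay in a compact subset of
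$(0,\infty)$. So the solution continues beyond $S$, and at $s=S$ the
inequalities \eqref{eq:rho} hold while \eqref{eq:trap} fails.
By \eqref{eq:eta} and \eqref{eq:rho}, one of the following occurs at $s=S$:
\begin{alignat*}{2}
  \eta&=0 &\quad\mbox{and}\quad
    \eta'&>\mu>0;\\
  \eta&=\eps+\theta S &\quad\mbox{and}\quad
    \eta'&\le\mu-\frac{\theta\rho}{4}<\mu-\frac{N\theta^2}{2}\le\theta;\\
  \eta&=\eps+L &\quad\mbox{and}\quad
    \eta'&\le\mu-\frac{L\rho}{4S}<\mu-\frac{L(1-\theta)}{4}=0 .
\end{alignat*}
In each case \eqref{eq:trap} fails slightly to the left of $S$, a
contradiction. Thus $S=\infty$.

By \eqref{eq:trap} and \eqref{eq:rho}, the integrand in \eqref{eq:log} lies
between $0$ and $C(1+\sigma)^{-2}$, where $C$ depends only on $N$ and $\mu$.
Hence $1\le\eps h(s)/(s+2N)\le e^C$, and \eqref{eq:quadratic} holds with
$K:=2Ne^C$.
\end{proof}

\section{Proofs of Theorems~\ref{T1} and \ref{T2}}\label{S3}

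\begin{proof}[Proof of Theorem~{\rm\ref{T1}}]
Fix $\mu\in(q,1+N/2)$ and $s_0>0$ such that $f'F\le\mu$ on $(0,s_0]$.
By Lemma~\ref{L:q}, Proposition~\ref{P:profile} applies with either of the
parameters $q$ and $\mu$. Take $\eps_0$ and $K$ that serve for both, and
decrease $\eps_0$ so that $2N/\eps_0\ge F(s_0)$. Put $\gamma_*:=\eps_0/K^2$.

Let $0<\gamma<\gamma_*$, and define $\overline u$ by \eqref{eq:super} with
$H=H_{\mu,K\gamma}$. By \eqref{eq:quadratic},
\[
  F(s_0)\le H(y)\le\gamma^{-1}(|y|^2+1).
\]
The first inequality gives $\overline u\le s_0$, so $\overline u$ is a
supersolution by Lemma~\ref{L:change}~(ii). The second gives
$\overline u(\cdot,0)\ge u_0$. By Lemma~\ref{L:comp}, the local solution
satisfies $u\le\overline u\le s_0$ for $t<T_{\max}$.
Therefore $T_{\max}=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T2}}]
Since $\gamma<2N$, the function $\underline u_{\gamma,1}$ is a bounded
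subsolution for all $t\ge0$, and its initial value is $u_0$.
Hence $\underline u_{\gamma,1}\le u\le\overline u$ by Lemma~\ref{L:comp}.
Applying $F$ and using \eqref{eq:quadratic}, we find
\[
  H_{q,K^2\gamma}(y)\le\frac{|y|^2+1}{K\gamma}\le H_{\mu,K\gamma}(y)
  \le\frac{F(u(x,t))}{t+1}
  \le\frac{|y|^2+2N}{\gamma}\le H_{q,\gamma}(y).
\]
Since $|x|^2=(t+1)|y|^2$, this yields \eqref{eq:bounds} with
$W_*:=F^{-1}(H_{q,\gamma})$ and $W^*:=F^{-1}(H_{q,K^2\gamma})$.
Both functions solve \eqref{eq:W} by Lemma~\ref{L:change}~(ii).
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S4}

We compare $u$ with \eqref{eq:sub}. Since $u_0$ may vanish on a ball, up to
time $1$ we do so only outside a ball.

\begin{proof}[Proof of Theorem~{\rm\ref{T3}}]
Suppose that $u$ is a global solution. By \eqref{eq:slow} there are
$\gamma>2N$ and $R>1$ such that
\begin{equation}\label{eq:tail}
  u_0(x)\ge F^{-1}(\gamma^{-1}|x|^2)\qquad\mbox{for a.e. } |x|\ge R-1 .
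\end{equation}
Choose $\varphi\in C_c(\R^N)$ with $0\le\varphi\le u_0$ and $\varphi>0$ on
$\{|x|=R\}$. The solution $e^{t\Delta}\varphi$ of the heat equation is a
bounded subsolution, so $u\ge e^{t\Delta}\varphi$ by Lemma~\ref{L:comp}.
Moreover, $e^{t\Delta}\varphi$ is continuous and positive on the compact set
\[
  \Sigma:=\bigl(\{|x|=R\}\times[0,1]\bigr)\cup
          \bigl(\{|x|\le R\}\times\{1\}\bigr).
\]
Let $c>0$ be its minimum there, and put
\[
  b:=\gamma-2N+\gamma F(c),\qquad
  T:=\frac{b}{\gamma-2N}>1,\qquad
  \underline u:=\underline u_{\gamma,b}.
\]
By Lemma~\ref{L:change}~(i), $\underline u$ is a bounded subsolution on
$\R^N\times[0,t_1]$ for every $t_1<T$.

The choice of $b$ gives $\underline u\le c$ for $t\le1$, so
$\underline u\le u$ on $\Sigma\cap\{t>0\}$. By \eqref{eq:tail}, we also have
$\underline u(\cdot,0)\le u_0$ in $\{|x|>R\}$.
Lemma~\ref{L:comp} therefore gives $\underline u\le u$ in
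$\{|x|>R\}\times(0,1)$. Together with the inequality on $\Sigma$, this shows
that $\underline u(\cdot,1)\le u(\cdot,1)$ in all of $\R^N$.
Applying Lemma~\ref{L:comp} in $\R^N\times(1,t_1)$ for every $t_1\in(1,T)$,
we obtain
\[
  u(0,t)\ge F^{-1}\Bigl[\frac{\gamma-2N}{\gamma}\,(T-t)\Bigr]\to\infty
  \qquad\mbox{as } t\uparrow T .
\]
This contradicts the continuity of $u$ at $(0,T)$.
\end{proof}

\begin{Remark}
If $q<N/2$, the constant $2N$ in \eqref{eq:slow} cannot be lowered below
$2N-4q$. Indeed, let $0<\gamma<2N-4q$ and $V=\gamma^{-1}(|x|^2+b)$.
The bracket in \eqref{eq:identity} is at least
$\gamma^{-1}(2N-\gamma-4f'(v)F(v))$, which is positive for large $b$.
Thus $v=F^{-1}(V)$ is a bounded stationary supersolution, and the solution
with $u_0=v$ is global. We do not claim that $2N$ is optimal for a given $f$.
For $f(u)=u^p$, see \cite{N2} and the explicit bounds in \cite{B}.
\end{Remark}

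\section{Applications}\label{S5}

The critical decay rates for the following two nonlinearities were found in
\cite[Section~5]{FI}. Theorem~\ref{T3} supplies explicit blow-up constants.

\begin{Theorem}
Assume \eqref{eq:f}. Problem~\eqref{eq:P} has no global in time solution in
either of the following cases.
\begin{enumerate}
\item[\rm(i)] $f(u)=e^{-1/u}$ for small $u$, and
$u_0(x)\ge1/\log\bigl[c^{-1}|x|^2(\log|x|)^2\bigr]$ for large $|x|$, where
$c>N/2$.
\item[\rm(ii)] $f(u)=u^p[\log(e+1/u)]^{-r}$ for small $u$, with $p>1$ and
$r>0$, and $u_0(x)\ge c|x|^{-\frac2{p-1}}(\log|x|)^{\frac r{p-1}}$ for large
$|x|$, where $c>0$ and $c^{p-1}>N\bigl(\frac2{p-1}\bigr)^{r+1}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
As $u\to+0$, l'H\^opital's rule gives $F(u)\sim u^2e^{1/u}$ in case~(i) and
$F(u)\sim\frac1{p-1}u^{1-p}|\log u|^r$ in case~(ii).
The left-hand side of \eqref{eq:slow} is therefore at least $4c$ and
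$2^{-r}(p-1)^{r+1}c^{p-1}$, respectively. Both numbers exceed $2N$.
\end{proof}

\end{document}
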